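\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\TeV}{{\rm TeV}}

\begin{document}

\title{A Limit on Higgs Naturalness from Higgs-Portal Dark Matter\\ with Any Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the part of the Higgs mass quadratic divergence that can be cancelled by stable, thermal Higgs-portal bosons. The number of components, their mass splittings and their conversion couplings are left free. The relic density and the LZ limit give an inequality between the Veltman sum and the annihilation strength of the components. Vacuum stability and the absence of a Landau pole bound this strength from above, and unitarity removes the contribution of the vectors. At leading order, in a theory valid up to the Planck scale, the Veltman condition cannot be met by any number of stable singlets heavier than $200$ GeV, or heavier than $100$ GeV if the couplings are non-negative. The naturalness cutoff then stays below $1.5$ TeV.
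\end{abstract}
\maketitle

\section{Introduction}

The Standard Model (SM) neither protects the mass of the $125$ GeV Higgs boson nor provides dark matter (DM). Stable bosons coupled to the Higgs doublet might do both. With a cutoff $\Lambda_c$, the one-loop correction to the Higgs mass is
\begin{equation}
|\delta m_h^2|=\frac{\Lambda_c^2}{16\pi^2}\,|K_0-K|\;,
\end{equation}
where $K$ is the contribution of the new fields and
\begin{equation}
K_0=12y_t^2-12\lambda-\tfrac92g^2-\tfrac32g'^2\simeq6.8
\end{equation}
for the running couplings at $\mu_0=173$ GeV. Demanding $|\delta m_h^2|\le m_h^2$ limits $\Lambda_c$ to
\begin{equation}\label{nat}
\Lambda_{\rm nat}=4\pi m_h\,|K_0-K|^{-1/2}\;,
\end{equation}
which is $0.6$ TeV in the SM. The Veltman condition~\cite{Veltman} is $K=K_0$.

Singlet scalar DM was used for this purpose in Refs.~\cite{GW,CK}. Bian, Ding and Zhu~\cite{BDZ} added a vector component. Working with the XENON100 limit, they reported a cutoff of $10$ TeV for an $O(N)$ scalar with $N>78$, and a vacuum stable up to the Planck scale for some couplings.

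Later work has treated particular spectra. The LZ limit~\cite{LZ} pushes a single non-resonant real scalar above $20$ TeV, with a Landau pole below $7400$ TeV~\cite{EH}. Degenerate $O(N)$ multiplets are studied in Refs.~\cite{DGW,KLN}, and the vector portal is updated in Ref.~\cite{SD}. Ref.~\cite{HGG} satisfies Veltman conditions with the help of an unstable singlet. Two and three stable singlets are scanned in Ref.~\cite{GMST}, which finds a window with portal couplings between $4$ and $10$, at best marginally allowed by the latest LZ data.

These results do not decide the general case. A large number of components makes each portal coupling small. Conversions between components~\cite{BP,BHV} can then deplete the abundances without increasing the nucleon cross sections. Many components also speed up the expansion of the universe, which lowers the abundances further.

In this work we bound $K$ with all three effects included. The bound is Eq.~(\ref{main}), with the couplings limited by Eq.~(\ref{wbound}), and neither depends on the number of components. For a theory valid up to the Planck scale, the components heavier than $M_0$ contribute
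\begin{equation}\label{head}
K\le\begin{cases}
5.6\,, & M_0=200~\GeV,\ \text{any signs},\\
4.5\,, & M_0=100~\GeV,\ \text{couplings}\ge0 .
\end{cases}
\end{equation}
Both values fall short of $K_0$. The two aims of Ref.~\cite{BDZ} therefore cannot be reached together by adding such components. We know of no earlier bound of this kind for arbitrary spectra and conversions.

Section II defines the model and the assumptions. Section III treats the relic density and direct detection. Section IV derives the bounds on fine-tuning, and Section V concludes.

\section{Multi-component dark matter}

We take $N$ real singlets $S_i$ with masses $M_i$. Each is odd under its own unbroken $Z_2$. The most general quartic potential is
\begin{equation}\label{V4}
V_4=\lambda|H|^4+\frac12\sum_i\kappa_i|H|^2S_i^2+\frac14\sum_{i,j}\lambda_{ij}S_i^2S_j^2\;,
\end{equation}
with $\lambda_{ij}=\lambda_{ji}$. This includes $O(N)$ multiplets. We also allow stable Proca fields $V_a$ with masses $M_a$ and portals
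\begin{equation}
\mathcal L_V\supset\frac12\sum_a\kappa^V_a|H|^2V_{a\mu}V_a^\mu\;.
\end{equation}
The couplings of Ref.~\cite{BDZ} are $\lambda_{hSS}=2\kappa$ and $\lambda_{hVV}=2\kappa^V$. The supertrace of the field-dependent squared masses gives\footnote{The numerical weights printed in Ref.~\cite{BDZ} differ from these. The weight of the vector will not matter.}
\begin{equation}
K=\sum_i\kappa_i+3\sum_a\kappa_a^V\;.
\end{equation}
Section IV\,A shows that the vectors decouple, so until then we keep only the scalars.

We work at leading order, with tree-level $2\to2$ cross sections, couplings defined at $\mu_0$, and one-loop running. Fix a mass $M_0\ge100$ GeV and call $S_i$ \emph{heavy} if $M_i\ge M_0$. Our assumptions are the following.
\begin{enumerate}
\item There is any finite number of heavy components, and at most $13$ other new states. The latter may serve as final states for conversions. Together with the SM they have at most $g_0=120$ degrees of freedom.
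\item The plasma conserves entropy and its energy density is thermal. Each heavy component is a thermal relic, in the sense that its abundance at $T_i=M_i/22$ is not below the equilibrium value.
\item The total relic density satisfies $\Omega h^2\le0.120$~\cite{Planck}, and the LZ limit is respected.
\item Up to a scale $\Lambda\le M_P=1.22\times10^{19}$ GeV, the couplings remain finite, $V_4\ge0$, and tree-level unitarity holds.
\end{enumerate}
Two combinations of couplings will be needed:
\begin{equation}\label{wk}
w_i^2=\kappa_i^2+\sum_{j\ne i}\lambda_{ij}^2\;,\qquad k^2=\sum_j\kappa_j^2\;.
\end{equation}
Here $j$ runs over all singlets, heavy or not. We call $w_i$ the annihilation strength of $S_i$, and let $w$ be an upper bound on all the $w_i$.

\section{Relic density constraints}

Let $Y_i=n_i/\hat s$, where $\hat s$ is the entropy density. The coupled Boltzmann equations in cosmic time $t_c$ are
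\begin{align}
\frac{dY_i}{dt_c}={}&-\hat s\,\langle\sigma v\rangle_{ii\to{\rm SM}}\big[Y_i^2-(Y_i^{\rm eq})^2\big]\nonumber\\
&-\hat s\sum_{j\ne i}\big[\langle\sigma v\rangle_{ii\to jj}Y_i^2-\langle\sigma v\rangle_{jj\to ii}Y_j^2\big].
\end{align}
Suppose that the total $\sigma v$ of $S_iS_i$ into other species is at most $\bar\sigma_i$ for all momenta. Dropping the gain terms gives $dY_i/dt_c\ge-\hat s\bar\sigma_iY_i^2$, so the present abundance obeys
\begin{equation}\label{ric}
\frac1{Y_i}\le\frac1{Y_i^{\rm eq}(T_i)}+\bar\sigma_i\int_{T<T_i}\hat s\,dt_c\;.
\end{equation}
The components have now separated. We bound the cross section and the integral in turn.

A final state $f$ contributes $\sigma v\le X_f/(16\pi M_i^2)$, where $X_f=\frac12S_f\beta_f\langle|\mathcal M|^2\rangle$. Here $S_f$ is the symmetry factor, $\beta_f$ is the final velocity, and the brackets denote the angular average. With $p=m_h^2/(s-m_h^2)$, the tree amplitudes (see e.g.~\cite{CKSW}) give
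\begin{align}
X_{WW}+X_{ZZ}&\le\tfrac34\kappa_i^2(1+p)^2,\nonumber\\
X_{hh}&\le\tfrac14\kappa_i^2\big(1+3p+2|\kappa_i|v^2/M_i^2\big)^2,\nonumber\\
X_{jj}&\le\Big(\lambda_{ij}+\frac{\kappa_i\kappa_jv^2}{2(s-m_h^2)}\Big)^2,\nonumber\\
X_{f\bar f}&=N_c\kappa_i^2(1+p)^2\beta_f^3\,m_f^2/s\;.\label{X}
\end{align}
The first line uses that the polarization factor $1-4z+12z^2$, with $z=m_{W,Z}^2/s\le1/4$, is at most one. For the $t$- and $u$-channel graphs in the second line we used
\begin{equation}
\Big\langle\frac1{(M_i^2-t)^2}\Big\rangle=\frac1{m_h^4+M_i^2(s-4m_h^2)}\le\frac1{M_i^4}\;,
\end{equation}
which holds for $s\ge4\max(M_i^2,m_h^2)$.

Put $x=(100~\GeV/M_i)^2\le1$, and take $v=246.2$ GeV, $m_h=125.2$ GeV and $m_t=172.6$ GeV. For $s\ge4M_i^2$,
\begin{equation}
p\le0.65x\,,\quad\frac{v^2}{M_i^2}\le6.1x\,,\quad\frac{v^2}{2(s-m_h^2)}\le1.25x\,.
\end{equation}
The fermion channels add up to at most $3x\kappa_i^2$, since $(1+p)^2\le1.33$ above the top threshold.

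For $v,m_h\to0$ the three bosonic bounds in Eq.~(\ref{X}) sum to $w_i^2$. The triangle inequality in the space of channels therefore gives
\begin{align}
\sum_fX_f&\le(w+\eta x|\kappa_i|)^2+3x\kappa_i^2\;,\nonumber\\
\eta^2&=(1.2+6.1w)^2+1.6k^2\;.\label{eta}
\end{align}
Define $m_i=M_i/M_0\ge1$ and $x_0=(100~\GeV/M_0)^2$. Since $|\kappa_i|\le w$, we may take
\begin{align}
\bar\sigma_i&=\frac{w^2+\zeta|\kappa_i|/m_i^2}{16\pi M_i^2}\;,\nonumber\\
\zeta&=w\,x_0\,(3+2\eta+x_0\eta^2)\;.\label{sig}
\end{align}
This also covers annihilation in the symmetric phase.

We turn to the expansion. A real boson with $M/T=z$ contributes to the energy density with the weight
\begin{equation}\label{gB}
g_B(z)=\frac{15}{\pi^4}\int_z^\infty\frac{u^2\sqrt{u^2-z^2}}{e^u-1}\,du\;,
\end{equation}
which decreases from $g_B(0)=1$. For $T\le T_i$ the energy density therefore satisfies $\rho\le(\pi^2/30)g_0r_i^2T^4$, where
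\begin{equation}\label{r}
r_i^2=1+\frac1{g_0}\sum_{j\,{\rm heavy}}g_B(22m_j/m_i)\;.
\end{equation}
Let $\mathcal H\ge\sqrt{8\pi\rho/3}/M_P$ be the Hubble rate. Entropy conservation gives $\hat s\,dt_c=-d\hat s/3\mathcal H$, and $d\rho=Td\hat s$. Integrating by parts,
\begin{align}
\int\hat s\,dt_c&\le\frac{M_P}{\sqrt{6\pi}}\int\frac{d\sqrt\rho}{T}\nonumber\\
&=\frac{M_P}{\sqrt{6\pi}}\Big[\frac{\sqrt{\rho(T_i)}}{T_i}+\int_0^{T_i}\frac{\sqrt\rho}{T^2}\,dT\Big]\nonumber\\
&\le\sqrt{\frac{\pi g_0}{45}}\;r_iM_PT_i\;.\label{int}
\end{align}
Also $\hat s\le4\rho/3T$ and $n_i^{\rm eq}\ge(M_iT/2\pi)^{3/2}e^{-M_i/T}$. Hence
\begin{equation}\label{yeq}
Y_i^{\rm eq}(T_i)\ge\frac{4.16\times10^{-9}}{g_0r_i^2}\;.
\end{equation}

The fraction of the DM in component $i$ is
\begin{equation}
\xi_i=\frac{\Omega_ih^2}{0.120}=\frac{M_iY_i}{4.37\times10^{-10}~\GeV}\;.
\end{equation}
Inserting Eqs.~(\ref{sig}), (\ref{int}) and (\ref{yeq}) into Eq.~(\ref{ric}), we find for every heavy component
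\begin{equation}\label{master}
1\le\xi_i\Big[A\,\frac{r_i^2}{m_i}+C\,\frac{r_i}{m_i^2}\Big(w^2+\frac{\zeta|\kappa_i|}{m_i^2}\Big)\Big],
\end{equation}
with
\begin{equation}
A=0.013\,\frac{\TeV}{M_0}\;,\qquad C=14.0\Big(\frac{\TeV}{M_0}\Big)^2 .
\end{equation}

\subsection{Direct detection constraints with LZ}

The spin-independent nucleon cross section is~\cite{CKSW}
\begin{align}
\sigma_i^{\rm SI}&=\frac{\kappa_i^2f_N^2m_N^4}{4\pi m_h^4(M_i+m_N)^2}\nonumber\\
&\ge8.66\times10^{-45}~{\rm cm}^2\;\kappa_i^2\Big(\frac{\TeV}{M_i}\Big)^2
\end{align}
for $f_N=0.30$ and $M_i\ge100$ GeV. In this mass range the LZ limit~\cite{LZ} is close to linear in the mass. We round it upwards to
\begin{equation}\label{lz}
\sigma_{\rm lim}(M)=4\times10^{-47}~{\rm cm}^2\;\frac{M}{\TeV}\;.
\end{equation}
The event rates of the components add. With local fractions equal to the cosmic ones, the standard condition is $\sum_i\xi_i\sigma_i^{\rm SI}/\sigma_{\rm lim}(M_i)\le1$~\cite{CMWY}.

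From here on, sums over $i$ run over the heavy components. The two experimental constraints read
\begin{equation}\label{two}
\sum_i\xi_i\le1\;,\qquad\sum_i\frac{\xi_i\kappa_i^2}{m_i^3}\le d^2\;,
\end{equation}
where $d=0.068\,(M_0/\TeV)^{3/2}$. By the Cauchy--Schwarz inequality they imply
\begin{equation}\label{cs}
\sum_i\frac{\xi_i|\kappa_i|}{m_i^2}\le d\;.
\end{equation}

\section{Fine-tuning, unitarity and vacuum stability}

\subsection{Fine-tuning and unitarity}

Let $Q$ be any upper bound on $r_i^2/m_i$, and define
\begin{equation}
\bar w^2=w^2+\zeta d\;.
\end{equation}
Multiply Eq.~(\ref{master}) by $|\kappa_i|$ and sum over $i$. The first term is at most $AQw$. For the other two, Eq.~(\ref{two}) gives
\begin{align}
\sum_i\frac{\xi_i|\kappa_i|r_i}{m_i^2}&\le\Big(\sum_i\frac{\xi_i\kappa_i^2}{m_i^3}\Big)^{\frac12}\Big(\sum_i\frac{\xi_ir_i^2}{m_i}\Big)^{\frac12}\le d\sqrt Q\,,\nonumber\\
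\sum_i\frac{\xi_i\kappa_i^2r_i}{m_i^4}&\le d^2\sqrt Q\;.
\end{align}
We obtain
\begin{equation}\label{main}
\boxed{\;\sum_i|\kappa_i|\le AQw+Cd\,\sqrt Q\;\bar w^2\;}
\end{equation}
where $Cd=0.952\,(\TeV/M_0)^{1/2}$. The reason $N$ drops out is that every added component uses up part of the allowed relic density.

It remains to find a value of $Q$ that does not depend on $N$. In Eq.~(\ref{gB}) put $y=z/u$ and use $y\sqrt{1-y^2}\le1/2$ and $y^4\sqrt{1-y^2}\le0.287$. Extending the Bose integrals down to $u=0$ gives
\begin{equation}
g_B(z)\le\min\big(1.92/z,\ 224/z^4\big)\;.
\end{equation}
Define $\epsilon=\frac1{1375}\sum_im_i^{-1}$. Since $m_j^{-4}\le m_j^{-1}$, Eq.~(\ref{r}) yields
\begin{equation}
\frac{r_i^2}{m_i}\le\frac1{m_i}+\epsilon\min\Big(1,\frac{m_i^3}{91}\Big).
\end{equation}
The right side is convex for $1\le m_i\le91^{1/3}$ and decreases beyond that range. Thus
\begin{align}
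r_i^2/m_i&\le\max(1+\epsilon/91,\ 0.23+\epsilon)\le1+\epsilon\;,\nonumber\\
r_i/m_i^3&\le\sqrt{1+\epsilon/91}\le1+\epsilon/182\;.\label{rr}
\end{align}
Now multiply Eq.~(\ref{master}) by $1/m_i$ and sum, using Eqs.~(\ref{two}), (\ref{cs}) and (\ref{rr}):
\begin{equation}
1375\,\epsilon\le A(1+\epsilon)+C\bar w^2(1+\epsilon/182)\;.
\end{equation}
We have $A\le0.13$, and $C\bar w^2\le6000$ in all cases used below. Solving for $\epsilon$ shows that $\epsilon\le\epsilon_0$, so we may take
\begin{equation}\label{Q}
Q=\max\Big(1+\frac{\epsilon_0}{91},\ 0.23+\epsilon_0\Big),\quad\epsilon_0=\frac{C\bar w^2+1}{1340}.
\end{equation}

The vectors are limited by unitarity, as noted for the portal in Ref.~\cite{LLM}. For $s\gg M_a^2,m_h^2$, Higgs exchange gives the amplitude $\kappa_a^Vs/2M_a^2$ between two longitudinal vectors and a pair of any one of the three real Goldstone bosons. For identical particles the $s$-wave amplitude is $a_0=\mathcal M/32\pi$.

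Take the normalized sum of the three Goldstone pairs as the initial state. The condition $\sum_{\rm inel}|a_0|^2\le1/4$ at $s=\Lambda^2$ is
\begin{equation}\label{uni}
3\sum_a\Big(\frac{\kappa_a^V\Lambda^2}{64\pi M_a^2}\Big)^2\le\frac14\;.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{vec}
3\sum_a|\kappa_a^V|\le\frac{175}{\Lambda^2}\Big(\sum_aM_a^4\Big)^{1/2}.
\end{equation}
A vector can therefore help only if the theory breaks down not far above its mass. For $M_a\le100$ TeV and $\Lambda\ge10^9$ GeV, Eq.~(\ref{vec}) is below $10^{-5}$ for the vectors allowed by assumption 1. Their effects on the $\beta$ functions and on $S_iS_i$ annihilation are suppressed by the same small couplings, and we neglect them.

\subsection{Stability}

We now bound $w$ and $k$ using assumption 4. Let $t=\ln(\mu/\mu_0)/16\pi^2$, and let $t=\tau\le0.246$ correspond to $\mu=\Lambda$. A prime denotes $d/dt$. We will show that, for every $N$, the couplings at $\mu_0$ satisfy
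\begin{align}
w_i^2&\le\begin{cases}0.147/\tau^2&\text{for any signs},\\ 0.060/\tau^2&\text{if all }\kappa_j,\lambda_{jl}\ge0,\end{cases}\nonumber\\
k&\le\frac1{2\tau}+0.76\;.\label{wbound}
\end{align}
The starting point is that the annihilation strength also drives the self-coupling $u=\lambda_{ii}$. By Eq.~(\ref{b3}),
\begin{equation}\label{u}
u'=18u^2+2w_i^2\;.
\end{equation}
A large $w_i$ thus produces a Landau pole, unless $w_i$ itself runs quickly to zero. Stability will exclude that possibility. Related arguments bound multiscalar fixed points~\cite{RS}, and Landau poles of single multiplets are tabulated in Ref.~\cite{HKT}.

Define a symmetric matrix $L$ by
\begin{equation}
L_{00}=4\lambda\,,\qquad L_{0j}=\kappa_j\,,\qquad L_{jl}=\lambda_{jl}\,.
\end{equation}
Then $V_4=\frac14\phi\cdot L\phi$ with $\phi=(|H|^2,S_j^2)$. The condition $V_4\ge0$ says that $L$ is copositive, that is, $n\cdot Ln\ge0$ for vectors $n$ with non-negative entries~\cite{Kannike}. The $\beta$ functions of the Appendix take the form
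\begin{equation}\label{L}
L'=2L^2+4\{U,L\}+J+\gamma\{P,L\}+4bP\;.
\end{equation}
Here $U={\rm diag}(\lambda,\lambda_{jj})\ge0$, and $P$ projects on the index $0$. The matrix $J$ has the non-negative entries $J_{00}=32\lambda^2$, $J_{0j}=4\kappa_j^2$ and $J_{jl}=8\lambda_{jl}^2$. The SM terms $\gamma$ and $b$ obey Eq.~(\ref{sm}).

\emph{Step 1: the size of $L$.} Let $R(t)$ be the maximum of $n\cdot Ln$ over non-negative unit vectors. At a maximizer, $(Ln)_B=Rn_B$ wherever $n_B>0$. Therefore
\begin{align}
&n\cdot\{U,L\}n=2R\,n\cdot Un\ge0\;,\nonumber\\
&n\cdot\{P,L\}n=2Rn_0^2\;,\qquad|Ln|^2\ge R^2\;.
\end{align}
The function $R$ is Lipschitz, and almost everywhere
\begin{equation}
R'\ge n\cdot L'n\ge2R^2+n_0^2\,(2\gamma R+4b)\;.
\end{equation}
By Eq.~(\ref{sm}), $2\gamma R+4b\ge2\gamma R-\frac23(\gamma+2.09)^2$. This is concave in $\gamma$, so it suffices to check $\gamma=-0.6$ and $\gamma=3.2$. At both points it exceeds $-1.85R$ when $R\ge2.3$.

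Once $R\ge2.3$, it therefore keeps growing and satisfies $(1/R)'\le-2+1.85/R$. Finiteness up to $\tau$ requires $R\le0.925/(1-e^{-1.85(\tau-t)})$. Using $1/(1-e^{-z})\le1/z+1/2+z/12$, we get
\begin{equation}\label{R}
R(t)\le\frac1{2(\tau-t)}+0.5\;.
\end{equation}
The right side exceeds $2.3$, so Eq.~(\ref{R}) holds in all cases.

Write any vector as $a=a_+-a_-$, with non-negative parts of disjoint support. Copositivity gives
\begin{align}
a\cdot La&=2a_+\!\cdot La_++2a_-\!\cdot La_-\nonumber\\
&\quad-(a_++a_-)\cdot L(a_++a_-)\ \ge\ -R|a|^2,\label{neg}
\end{align}
an argument familiar from the theory of copositive matrices~\cite{HH}.

Split the vector of portal couplings in the same way. Testing $L$ on $(1,\kappa_+/|\kappa_+|)/\sqrt2$ gives $|\kappa_+|\le R$. Copositivity on the plane spanned by the index $0$ and $\kappa_-$ gives $|\kappa_-|^2\le4\lambda R$. Hence $k\le R+2\lambda$. With $\lambda(\mu_0)\le0.13$, this is the bound on $k$ in Eq.~(\ref{wbound}).

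\emph{Step 2: arbitrary signs.} Let $a$ be row $i$ of $L$ with its diagonal entry set to zero, so that $|a|=w_i$. For $B\ne i$,
\begin{equation}\label{a}
a_B'=2(La)_B+(2u+4c_B+\gamma\delta_{B0})\,a_B\;,
\end{equation}
where $c_j=u+\lambda_{jj}+2\lambda_{ij}$ and $c_0=u+\lambda+\kappa_i$. Each $c_B$ is a value of $\phi\cdot L\phi$ with $\phi\ge0$, so $c_B\ge0$. Equations~(\ref{R}) and (\ref{neg}) then give
\begin{equation}
(w_i^2)'\ge-2(2R+0.6)\,w_i^2\ge-\frac{2.8}{\tau-t}\,w_i^2\;.
\end{equation}
Thus $w_i^2(t)\ge w_i^2(0)\,z^{2.8}$, where $z=1-t/\tau$.

Multiply Eq.~(\ref{u}) by $\chi^2$, with $\chi=z-z^5/5$, and integrate by parts. Since $\chi$ vanishes at $t=\tau$ and $u(0)\ge0$,
\begin{align}
2\int_0^\tau w_i^2\chi^2dt&\le\int_0^\tau\big(-2u\chi\chi'-18u^2\chi^2\big)dt\nonumber\\
&\le\frac1{18}\int_0^\tau\chi'^2dt=\frac{32}{45}\,\frac1{18\tau}\;.
\end{align}
The left side is at least
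\begin{equation}
2w_i^2(0)\,\tau\Big(\frac1{5.8}-\frac{0.4}{9.8}+\frac{0.04}{13.8}\Big)\ge0.2688\,w_i^2(0)\,\tau\;.
\end{equation}
This proves $w_i^2(0)\le0.147/\tau^2$.

\emph{Step 3: non-negative couplings.} These stay non-negative under the flow, because each $\beta$ function for $\kappa_j$ or $\lambda_{jl}$ is non-negative when its own coupling vanishes. Equation~(\ref{a}) now gives $a_B'\ge(6u+\gamma\delta_{B0})a_B$. Put $I=\int_0^tu\,dt$. Since $\int_0^t\gamma\,dt\ge0$, we have $w_i^2(t)\ge w_i^2(0)e^{12I}$.

For $w_i(0)>0$ the function $I$ is increasing, and Eq.~(\ref{u}) becomes
\begin{equation}
\frac{du^2}{dI}\ge36u^2+4w_i^2(0)\,e^{12I}\;.
\end{equation}
It follows that $u^2\ge\frac16w_i^2(0)(e^{36I}-e^{12I})$. With $y=e^{-6I}$,
\begin{equation}
\tau=\int\frac{dI}{u}\le\frac1{\sqrt6\,w_i(0)}\int_0^1\frac{y^2dy}{\sqrt{1-y^4}}\;.
\end{equation}
The last integral is $\frac14B(\frac34,\frac12)=0.5991$. Hence $w_i^2(0)\le0.060/\tau^2$, which completes the proof of Eq.~(\ref{wbound}).

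\subsection{Combined constraints}

We insert Eq.~(\ref{wbound}) into Eqs.~(\ref{eta}), (\ref{sig}), (\ref{Q}) and (\ref{main}). As an example, take non-negative couplings, $M_0=100$ GeV and $\Lambda=M_P$, so that $\tau=0.2457$. Then
\begin{align}
&w^2=0.994\,,\quad k=2.80\,,\quad\eta=8.10\,,\quad\zeta=84.5\,,\nonumber\\
&d=2.15\times10^{-3},\quad\bar w^2=1.18\,,\quad Q=1.46\,,
\end{align}
and $\sum_i|\kappa_i|\le0.19+4.28<4.5$. Table~\ref{tab} lists the other cases and establishes Eq.~(\ref{head}).

\begin{table}[t]
\begin{tabular}{lcccccc}
\hline
Signs & $M_0$ & $\bar w^2$ & $Q$ & $\sum|\kappa_i|$ & $\Lambda_{\rm nat}$ & $\Lambda_*$\\
 & [GeV] & & & & [TeV] & [GeV]\\
\hline
$\ge0$ & 100 & 1.18 & 1.46 & 4.5 & 1.1 & $10^{17}$\\
 & 200 & 1.05 & 1.00 & 2.3 & 0.75 & $10^{13}$\\
 & 500 & 1.02 & 1.00 & 1.4 & 0.69 & $10^{10}$\\
 & 1000 & 1.01 & 1.00 & 1.0 & 0.66 & $10^{9}$\\
\hline
any & 200 & 2.57 & 1.01 & 5.6 & 1.5 & $10^{18}$\\
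 & 500 & 2.48 & 1.00 & 3.4 & 0.87 & $10^{15}$\\
 & 1000 & 2.46 & 1.00 & 2.4 & 0.76 & $10^{13}$\\
\hline
\end{tabular}
\caption{Upper bounds on $\sum|\kappa_i|$ and $\Lambda_{\rm nat}$ for $\Lambda=M_P$ and any number of heavy components. For $\Lambda=\Lambda_*$ the right side of Eq.~(\ref{main}) is still below $6.7$. A model with $K=K_0$ must therefore violate assumption 4 below $\Lambda_*$. The last two columns allow a contribution of $0.07$ from the light states.}
\label{tab}
\end{table}

The states lighter than $M_0$ are not covered by Eq.~(\ref{main}). Those below $60$ GeV are limited by the invisible Higgs width,
\begin{equation}
\Gamma_{\rm inv}=\sum_j\frac{\kappa_j^2v^2}{32\pi m_h}\sqrt{1-4M_j^2/m_h^2}\;.
\end{equation}
The limit ${\rm BR}_{\rm inv}<0.107$~\cite{ATLAS} gives $\sum_j\kappa_j^2<3.6\times10^{-4}$, so $13$ such states contribute less than $0.07$ to $K$. The usual solution on the Higgs resonance, with $\kappa\lesssim10^{-3}$~\cite{GMST}, is also negligible.

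The same inequalities limit the masses. For $N$ heavy components, $r_i^2\le\bar r^2=1+N/120$. Multiply Eq.~(\ref{master}) by $m_i^2$ and sum. With $\Sigma^2=\sum_im_i^2$, Eqs.~(\ref{two}) and (\ref{cs}) give $\Sigma^2\le A\bar r^2\Sigma+C\bar r\bar w^2$. Hence
\begin{equation}
\Big(\sum_iM_i^2\Big)^{1/2}\le\big(0.013\,\bar r^2+\bar w\sqrt{14\,\bar r}\,\big)~\TeV\;.
\end{equation}
Take $M_0=100$ GeV, $N\le120$ and $\Lambda=M_P$. The bound is $4.9$ TeV for non-negative couplings, and $7.7$ TeV for arbitrary signs, where $\bar w^2=2.95$. It holds for any conversions. For comparison, unitarity alone gives about $110$ TeV for this quantity in the absence of conversions~\cite{BHV}.

\section{Conclusions}

We have bounded the Veltman sum of stable thermal Higgs-portal singlets without fixing their number, splittings or conversion rates. Hiding a large sum from LZ requires fast conversions. The couplings responsible for these conversions also drive the singlet self-couplings to a Landau pole, and a stable potential does not let them run away to zero in time.

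In a theory valid up to the Planck scale, such singlets cannot satisfy the Veltman condition if they are heavier than $200$ GeV. For non-negative couplings this extends to $100$ GeV. They raise the naturalness cutoff from $0.6$ TeV to at most $1.5$ TeV, compared with the $10$ TeV of Ref.~\cite{BDZ}. Proca vectors do not change this conclusion.

The result has the following limits.
\begin{enumerate}
\item It is a leading-order statement about the Veltman condition at the weak scale. The constants are not optimal. The main term of Eq.~(\ref{main}) scales as $\sqrt{\sigma_{\rm lim}}/f_N$, and the weakest entry of the table has a margin of about $20\%$.
\item It does not exclude a cancellation by states between $60$ and $100$ GeV, or between $100$ and $200$ GeV when some couplings are negative. Nor does it cover more than $13$ new states below $M_0$.
\item It does not exclude theories that break down below $\Lambda_*$, such as those with the large couplings found in Ref.~\cite{GMST}.
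\item Unstable singlets, dark gauge or Yukawa interactions, and late entropy production lie outside the assumptions.
\end{enumerate}
A Higgs-portal model that cancels the divergence with its own thermal relics must use one of these possibilities.

\appendix
\section{One-loop beta functions}

For the potential (\ref{V4}), the standard one-loop equations are
\begin{align}
\lambda'&=24\lambda^2+\tfrac12\textstyle\sum_j\kappa_j^2+2\gamma\lambda+b\;,\\
\kappa_j'&=\kappa_j(12\lambda+\gamma+4\kappa_j+4\lambda_{jj})+2\textstyle\sum_l\lambda_{jl}\kappa_l\;,\\
\lambda_{jl}'&=2\textstyle\sum_n\lambda_{jn}\lambda_{nl}+4\lambda_{jl}(\lambda_{jj}+\lambda_{ll})\nonumber\\
&\quad+8\lambda_{jl}^2+2\kappa_j\kappa_l\;,\label{b3}
\end{align}
where the sums run over all singlets and
\begin{align}
\gamma&=6y_t^2-G\;,\qquad G=\tfrac92g^2+\tfrac32g'^2\;,\nonumber\\
b&=-6y_t^4+\tfrac38\big[2g^4+(g^2+g'^2)^2\big]\;.
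\end{align}
Here $g'$ is the hypercharge coupling.

The gauge and top couplings run as in the SM. We take $y_t=0.933$, $g=0.648$, $g'=0.358$, $g_3=1.166$ and $\lambda=0.126$ at $\mu_0$~\cite{Buttazzo}. The solutions are
\begin{align}
&g_3^2=\frac{1.36}{1+19.0t}\;,\quad g^2=\frac{0.420}{1+2.66t}\;,\nonumber\\
&g'^2=\frac{0.128}{1-1.75t}\;,\quad y_t^2=\frac{0.870\,E(t)}{1-7.83\,F(t)}\;,
\end{align}
with $F=\int_0^tE\,dt$ and
\begin{equation}
E=(1+19.0t)^{-\frac87}(1+2.66t)^{-\frac{27}{38}}(1-1.75t)^{\frac{17}{82}}.
\end{equation}
At $t=0.246$ one has $E\simeq0.085$ and $F\simeq0.069$.

Along these solutions $G$ decreases from $2.08$ to $1.48$, and $\gamma$ decreases from $3.14$ to about $-0.5$. The integral of $\gamma$ is thus concave in $t$. Its value at the Planck scale is
\begin{equation}
-\tfrac23\ln(1-7.83F)-\textstyle\int G\,dt\simeq0.51-0.42>0\;.
\end{equation}
Finally, $4b\ge-24y_t^4=-\frac23(\gamma+G)^2$. For $0\le t\le0.246$ we therefore have
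\begin{align}
&-0.6\le\gamma\le3.2\;,\qquad\int_0^t\gamma\,dt\ge0\;,\nonumber\\
&4b\ge-\tfrac23(\gamma+2.09)^2\;.\label{sm}
\end{align}

\begin{thebibliography}{99}
\bibitem{Veltman} M. J. G. Veltman, Acta Phys. Polon. B {\bf 12}, 437 (1981).
\bibitem{GW} B. Grzadkowski and J. Wudka, Phys. Rev. Lett. {\bf 103}, 091802 (2009).
\bibitem{CK} I. Chakraborty and A. Kundu, Phys. Rev. D {\bf 87}, 055015 (2013).
\bibitem{BDZ} L. Bian, R. Ding and B. Zhu, arXiv:1308.3851.
\bibitem{LZ} J. Aalbers et al. (LZ), Phys. Rev. Lett. {\bf 135}, 011802 (2025).
\bibitem{EH} M. Escudero Abenza and T. Hambye, arXiv:2505.02408.
\bibitem{DGW} A. Drozd, B. Grzadkowski and J. Wudka, arXiv:1112.2582.
\bibitem{KLN} U-R. Kim, J. Lee and S.-h. Nam, arXiv:2410.21777.
\bibitem{SD} H. Shaikh and M. Di Mauro, arXiv:2603.11233.
\bibitem{HGG} Z. Habibolahi, K. Ghorbani and P. Ghorbani, arXiv:2207.12869.
\bibitem{GMST} M. Gon\c{c}alves, M. M\"uhlleitner, R. Santos and T. Trindade, arXiv:2505.07753.
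\bibitem{BP} G. B\'elanger and J.-C. Park, JCAP {\bf 03}, 038 (2012).
\bibitem{BHV} A. Bas i Beneito, J. Herrero-Garc\'ia and D. Vatsyayan, arXiv:2207.02874.
\bibitem{Planck} N. Aghanim et al. (Planck), arXiv:1807.06209.
\bibitem{CKSW} J. M. Cline, K. Kainulainen, P. Scott and C. Weniger, Phys. Rev. D {\bf 88}, 055025 (2013).
\bibitem{CMWY} Q.-H. Cao, E. Ma, J. Wudka and C.-P. Yuan, arXiv:0711.3881.
\bibitem{LLM} O. Lebedev, H. M. Lee and Y. Mambrini, Phys. Lett. B {\bf 707}, 570 (2012).
\bibitem{RS} S. Rychkov and A. Stergiou, arXiv:1810.10541.
\bibitem{HKT} Y. Hamada, K. Kawana and K. Tsumura, arXiv:1505.01721.
\bibitem{Kannike} K. Kannike, Eur. Phys. J. C {\bf 72}, 2093 (2012).
\bibitem{HH} E. Haynsworth and A. J. Hoffman, Linear Algebra Appl. {\bf 2}, 387 (1969).
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2301.10731.
\bibitem{Buttazzo} D. Buttazzo et al., JHEP {\bf 12}, 089 (2013).
\end{thebibliography}

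\end{document}
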